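\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\reu}{\mathbb{R}^{n+1}_+}
\newcommand{\rel}{\mathbb{R}^{n+1}_-}
\newcommand{\N}{\widetilde{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SL}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tK}{\widetilde{\mathcal{K}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
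\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Layer potentials under a small Carleson measure condition]{A short proof of the layer potential estimates for complex elliptic equations under a small Carleson measure condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\dv A\nabla$ have bounded complex coefficients which differ from $t$-independent ones by a term of small Carleson norm, and assume De Giorgi--Nash bounds for the $t$-independent operator and its adjoint. Hofmann, Mayboroda and Mourgoglou proved that the layer potentials of $L$ are bounded in Lebesgue, Hardy, BMO and H\"older spaces, and that solvability of boundary value problems by layer potentials passes from the unperturbed operator to $L$. We give a much shorter proof of both theorems. The perturbation is carried out at a single exponent $q>2$ and then localized. After that, classical Calder\'on--Zygmund arguments apply directly to $L$. No $L^p$ theory of the unperturbed layer potentials is assumed.
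\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of results}\label{s1}

We study the operator $L=-\dv A\nabla$ in $\ree=\{X=(x,t):x\in\rn,\ t\in\mathbb R\}$, $n\ge2$, where $A$ is a measurable complex $(n+1)\times(n+1)$ matrix with
\begin{equation}\label{ell}
\operatorname{Re}\langle A\xi,\xi\rangle\ge\lambda|\xi|^2\quad(\xi\in\mathbb C^{n+1}),\qquad \|A\|_\infty\le\Lambda .
\end{equation}
Solutions are weak solutions in $W^{1,2}_{loc}$. Let $A^0=A^0(x)$ be a $t$-independent matrix satisfying \eqref{ell}, and put $L_0=-\dv A^0\nabla$ and $E=A-A^0$. Write $\Delta(x,r)$ for balls in $\rn$ and $W(x,t)=\Delta(x,|t|)\times\{s:|s-t|<|t|/2\}$ for Whitney regions. The small Carleson measure condition is
\begin{equation}\label{carl}
\sup_{\text{cubes }Q}\frac1{|Q|}\int_{-\ell(Q)}^{\ell(Q)}\int_Q\epsilon(x,t)^2\,\frac{dx\,dt}{|t|}\le\eps_0^2,\qquad
\epsilon(x,t):=\operatorname*{ess\,sup}_{W(x,t)}|E| .
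\end{equation}
Coefficients given only in $\reu$ may be extended by $A^0$, or evenly. Our purpose is to simplify the proofs of the two main theorems of Hofmann, Mayboroda and Mourgoglou \cite{HMM} on such operators.

We first fix the notation needed to state them. We write $H^p$ for the Hardy space on $\rn$, with $H^p=L^p$ if $p>1$, and $H^{1,p}=\{f:\nabla f\in H^p\}$. The space $\Lambda_\beta$ is $BMO$ if $\beta=0$ and $\dot C^\beta$ if $0<\beta<1$. With the cones $\gamma(x)=\{(y,t):|y-x|<|t|\}$ and the averages $G_W(X)=(\fint_{W(X)}|G|^2)^{1/2}$, set
\begin{gather*}
N_*G(x)=\sup_{\gamma(x)}|G|,\qquad \N G=N_*(G_W),\qquad
\A G(x)=\Big(\iint_{\gamma(x)}|G|^2\frac{dy\,dt}{|t|^{n+1}}\Big)^{1/2},\\
\mathcal C_\beta(u)=\sup_Q\Big(\frac1{|Q|^{1+2\beta/n}}\int_0^{\ell(Q)}\!\!\int_Q|\nabla u|^2\,t\,dx\,dt\Big)^{1/2}.
\end{gather*}
In these functionals, a function given on a half-space is extended by zero.

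An operator satisfies the De Giorgi--Nash bounds with exponent $\alpha$ if its solutions in any ball $B_{2r}\subset\ree$ obey
\begin{equation}\label{dgn}
|u(Y)-u(Z)|\le C\Big(\frac{|Y-Z|}{r}\Big)^{\alpha}\Big(\fint_{B_{2r}}|u|^2\Big)^{1/2},\qquad Y,Z\in B_r .
\end{equation}
\emph{We assume throughout that $L_0$ and $L_0^*$ satisfy \eqref{dgn} with an exponent $\alpha_0\in(0,1)$.} The constants in this assumption, together with $n,\lambda,\Lambda$, are the \emph{standard constants}. For small $\eps_0$ the operators $L$ and $L^*$ also satisfy \eqref{dgn}, and so $L$ has a fundamental solution $\Gamma$ (Section \ref{s2.3}). The layer potentials are
\begin{gather*}
\SL^Lf(X)=\int_{\rn}\Gamma(X,(y,0))f(y)\,dy,\qquad
(\SL^{L^*}\nabla)f(X)=\int_{\rn}\overline{\nabla_Y\Gamma(Y,X)}\big|_{Y=(y,0)}\cdot f(y)\,dy,\\
\D^{L^*}f=-(\SL^{L^*}\nabla)\big(f\,(A^0)^*e_{n+1}\big).
\end{gather*}
In the second formula $f$ is $\mathbb C^{n+1}$-valued, and we write $\SL^{L^*}\nabla_\|$ when its last component vanishes. The boundary operators are given by
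\begin{equation}\label{jump}
\partial_\nu^\pm\SL^Lf=\big(\pm\tfrac12I+\tK^L\big)f,\qquad \D^{L^*}f\big|_{t=0^\pm}=\big(\mp\tfrac12I+\K^{L^*}\big)f,
\end{equation}
where $\partial_\nu=-e_{n+1}\cdot A\nabla$. The existence of all these traces is part of what is proved below.

\begin{theorem}[\cite{HMM}]\label{t1}
There are $\eps,\eps_0>0$, depending only on the standard constants, with the following property. If \eqref{carl} holds, then $L$ and $L^*$ satisfy \eqref{dgn} with exponent $\alpha_0/2$. Let $\alpha\in[\alpha_0/2,1)$ be any exponent for which they satisfy it, and let $p_0=n/(n+\alpha)$. Then
\begin{align}
\|\N(\nabla\SL^Lf)\|_p+\|\nabla_\|\SL^Lf|_{t=0}\|_{H^p}+\|\tK^Lf\|_{H^p}&\lesssim\|f\|_{H^p},&&p_0<p<2+\eps,\label{e1}\\
\|\A(t\nabla(\SL^{L^*}\nabla)f)\|_{p'}&\lesssim\|f\|_{p'},&&1<p<2+\eps,\label{e2}\\
\|N_*(\D^{L^*}f)\|_{p'}+\|\K^{L^*}f\|_{p'}&\lesssim\|f\|_{p'},&&1<p<2+\eps,\label{e3}\\
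\mathcal C_\beta(\D^{L^*}f)+\mathcal C_\beta((\SL^{L^*}\nabla_\|)f)+\|\K^{L^*}f\|_{\Lambda_\beta}&\lesssim\|f\|_{\Lambda_\beta},&&0\le\beta<\alpha,\label{e4}\\
\|\D^{L^*}f\|_{\dot C^\beta(\overline{\reu})}&\lesssim\|f\|_{\Lambda_\beta},&&0<\beta<\alpha.\label{e5}
\end{align}
The constants depend on the standard constants, on those in \eqref{dgn} for $L$ and $L^*$, and on $p$ or $\beta$. The same holds with $L$ and $L^*$ interchanged, and in $\rel$.
\end{theorem}

In \cite{HMM} all operators are assumed to satisfy \eqref{dgn}, and the exponent is called $\alpha_0$ for all of them. This is the case $\alpha=\alpha_0$ above. If nothing is assumed about $L$, any prescribed $\alpha<\alpha_0$ is allowed once $\eps_0$ is small in terms of $\alpha$ as well.

Next we list the boundary value problems in $\reu$, with datum $f$.
\begin{itemize}
\item[$(D)_{p'}$] $L^*u=0$, $N_*u\in L^{p'}$, and $u(\cdot,t)\to f\in L^{p'}$ in $L^{p'}_{loc}$.
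\item[$(D)_{\Lambda_\beta}$] $L^*u=0$, $\mathcal C_\beta(u)<\infty$, and $u(\cdot,t)\to f$ weak* in $\Lambda_\beta$, and pointwise if $\beta>0$.
\item[$(N)_p$] $Lu=0$, $\N(\nabla u)\in L^p$, and $\partial_\nu u=f\in H^p$, both variationally and as a limit of distributions as $t\to0$.
\item[$(R)_p$] $Lu=0$, $\N(\nabla u)\in L^p$, and $u\to f\in H^{1,p}$ non-tangentially a.e. If $p>1$, also $\fint_{t/2}^{2t}\nabla_\|u\,ds\to\nabla f$ weakly in $L^p$.
\end{itemize}

\begin{theorem}[\cite{HMM}]\label{t2}
Fix $p$ with $n/(n+\alpha_0)<p<2+\eps$, or $\beta\in[0,\alpha_0)$. Suppose that one of the operators
\[
\mp\tfrac12I+\K^{L_0^*}\ \text{ on $L^{p'}$ $(p>1)$ or on $\Lambda_\beta$},\qquad
\pm\tfrac12I+\tK^{L_0}\ \text{ on }H^p,\qquad \SL^{L_0}|_{t=0}:H^p\to H^{1,p}
\]
is invertible. Let \eqref{carl} hold with $\eps_0$ small in terms of the standard constants, $p$ or $\beta$, and the norm of the inverse. Then the corresponding operator for $L$ is invertible, and the corresponding problem (in $\reu$, for the upper sign) is solved by
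\begin{equation}\label{rep}
\D^{L^*}\big(-\tfrac12I+\K^{L^*}\big)^{-1}f,\qquad \SL^L\big(\tfrac12I+\tK^L\big)^{-1}f,\qquad\text{or}\qquad\SL^L\big(\SL^L|_{t=0}\big)^{-1}f .
\end{equation}
These solutions are unique under the conditions of Proposition \ref{uniq}.
\end{theorem}

Condition \eqref{carl} goes back to Fefferman, Kenig and Pipher \cite{FKP}, and it was applied to the Neumann and regularity problems for real equations in \cite{KP2}. Auscher and Axelsson \cite{AA} developed the $L^2$ perturbation theory for complex systems. For $t$-independent coefficients, the $L^2$ bounds for layer potentials are due to \cite{AAAHK} and, in general, to Ros\'en \cite{R}. The $L^p$ and endpoint bounds are in \cite{HMiMo}, and \cite{AS} gives a first order treatment. Tent space bounds for related operators are proved by sparse methods in \cite{HR,AHLR}. Mourgoglou \cite{Mo} has recently shown that a finite Carleson norm does not suffice for \eqref{e1}.

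The proof in \cite{HMM} starts from Ros\'en's square function estimate, the test functions of the Kato problem \cite{AHLMT}, and the results of \cite{HMiMo}. It establishes tent space bounds for $\nabla L_0^{-1}\dv$ and $\nabla L_0^{-1}\frac1t$ and perturbs them for each $p$. A long truncation argument shows that the absorbed terms are finite, and further arguments treat boundary convergence and Green functions.

The only deep result we use is the $L^2$ quadratic estimate of Axelsson, Keith and McIntosh \cite{AKM}, which is also the basis of Ros\'en's estimate. We use no result of \cite{HMM}, \cite{HMiMo}, \cite{R} or \cite{AA}. Two observations account for the saving.
\begin{enumerate}
\item For $L_0$, the gradient of a potential is close to its own boundary value, in $L^2$ average over every cylinder centered on $\rn$; see \eqref{key}. This one inequality covers single layers and tent space sources together. It yields both the higher integrability of the boundary gradient and the non-tangential estimate. Since we aim only at one exponent $q>2$, $L^2$ averages are enough.
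\item The perturbed $L^q$ estimate can be localized by a cutoff (Lemma \ref{local}). The layer potentials of $L$ itself then have Calder\'on--Zygmund kernels in an averaged sense. All remaining estimates follow without returning to $L_0$, and the operator $\nabla L^{-1}\frac1t$ is never needed.
\end{enumerate}

Several ingredients are borrowed. Lemma \ref{trace} is a form of the first order method of \cite{AAM2,AA,R}; a footnote in \cite{HMM} credits Auscher with noticing that this method gives \eqref{e2} for $L_0$ and $p=2$. The use of the H\"older continuity of $\partial_tw$ to reach the boundary gradient comes from \cite{KP} and \cite{HMM}, and the latter also applies Gehring's lemma on the boundary. The perturbation identity is that of \cite{KP2,HMM}. Summing it as a Neumann series, which removes the finiteness problem, is as in \cite{AA}. The treatment of atoms follows \cite{KP,HMiMo,AM}. Section \ref{s6} adapts the arguments of Cotlar and of Fefferman and Stein \cite{FS}, which \cite{AAAHK,HMiMo} apply to $t$-independent operators.

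\section{Preliminaries}\label{s2}

\subsection{Notation}
To a ball $\Delta=\Delta(x,r)$ we attach the cylinder $R=\Delta\times(-r,r)$, its upper half $R^+$, and its concentric dilates $\kappa R$. We put $\Delta_j=2^{j+1}\Delta\setminus2^j\Delta$ and
\[
[G]_{s,\Omega}=\Big(\fint_\Omega|G|^s\Big)^{1/s},\qquad M_sg(x)=\sup_{\Delta\ni x}\,[g]_{s,\Delta}.
\]
A vector is split as $\xi=(\xi_\|,\xi_\perp)$, and $\xi\cdot\zeta$ is bilinear. We write $f\delta_\tau$ for the measure $f\,dx$ on $\{t=\tau\}$, and $\delta=\delta_0$. All our hypotheses are invariant under dilations, horizontal translations, reflection in $t$ and passing to adjoints.

\subsection{Function spaces}\label{s2.2}
The tent space $T^p_2$ has norm $\|\A\Phi\|_p$. We use the following standard facts \cite{CMS,St}. The aperture of the cones does not affect $L^p$ norms. For $1<p<\infty$, $(T^p_2)^*=T_2^{p'}$ under the pairing $\iint\Phi\cdot\overline\Psi\,dx\,dt/|t|$. For $n/(n+1)<p\le1$, $(H^p)^*=\Lambda_{n(1/p-1)}$. Real interpolation between $H^1$ and $L^q$ gives $L^p$, $1<p<q$ \cite{FRS}, and between $T^1_2$ and $T^q_2$ it gives $T^p_2$. By Fubini's theorem,
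\begin{equation}\label{fub}
\iint_R|\Phi|^2\frac{dx\,dt}{|t|}\lesssim\int_{2\Delta}(\A\Phi)^2 .
\end{equation}

Let $n/(n+1)<p\le1$ and $2<q<\infty$. An $H^p$-atom is a function $f$ with mean zero, supported in some $\Delta$, with $\|f\|_q\le|\Delta|^{1/q-1/p}$. A $T^p_2$-atom is a function $\Phi$ supported in some $R$, with $\|\A\Phi\|_q\le|\Delta|^{1/q-1/p}$. Every element of either space is a sum $\sum\lambda_ja_j$ of atoms with $\|(\lambda_j)\|_{\ell^p}$ controlled by its norm. If the element also lies in $L^q$, respectively $T^q_2$, the sum can be taken to converge there too. See \cite{St} and \cite[Theorem 3.1, Proposition 3.1]{JY}.

Condition \eqref{carl} enters only through the two inequalities
\begin{equation}\label{prod}
\|E\|_\infty\lesssim\eps_0,\qquad \|\A(EG)\|_p\lesssim\eps_0\|\N G\|_p\quad(0<p<\infty).
\end{equation}
The first follows by averaging $\epsilon^2$ over a Whitney region. For the second, Fubini's theorem gives $\A(EG)\lesssim\A((EG)_W)\le\A(\epsilon G_W)$, and $\|\A(\epsilon F)\|_p\lesssim\eps_0\|N_*F\|_p$ is the $L^p$ form of Carleson's lemma \cite{CV}.

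\emph{Gehring's lemma} \cite[Chapter V]{G} will be used in the following form. Suppose that $1\le s<2$ and $[g]_{2,\Delta}\le C_0([g]_{s,2\Delta}+[h]_{2,2\Delta})$ for all $\Delta$. Then for $q>2$ close to $2$, in terms of $n,s,C_0$, we have $[g]_{q,\Delta}\lesssim[g]_{2,2\Delta}+[h]_{q,2\Delta}$. Multiplying by $|\Delta|^{1/q}$ and letting $\Delta\uparrow\rn$ gives
\begin{equation}\label{gehr}
\|g\|_q\lesssim\|h\|_q\qquad\text{provided that }g\in L^2(\rn).
\end{equation}

\subsection{Estimates for solutions}\label{s2.3}
By $L^{-1}$ we mean the Lax--Milgram inverse, with values in $\dot W^{1,2}(\ree)\subset L^{2(n+1)/(n-1)}$. If $f$ is supported in a ball of radius $r$, the trace inequality $\|v(\cdot,\tau)\|_{2n/(n-1)}\lesssim\|\nabla v\|_2$ gives
\begin{equation}\label{energy}
\|\nabla L^{-1}(f\delta_\tau+\dv\Phi)\|_{L^2(\ree)}^2\lesssim r\|f\|_2^2+\|\Phi\|_{L^2(\ree)}^2 .
\end{equation}
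\emph{Meyers' theorem} \cite{Me} provides $q_0=q_0(n,\lambda,\Lambda)>2$ such that, for $2\le q\le q_0$, the operator $\nabla L^{-1}\dv$ is bounded on $L^q(\ree)$, and solutions in a ball $2B$ satisfy $[\nabla u]_{q,B}\lesssim[\nabla u]_{2,2B}$.

The bound \eqref{dgn} implies Moser's estimate $\sup_B|u|\lesssim[u]_{s,2B}$, $s>0$. By the inequalities of Caccioppoli and Poincar\'e it also implies
\begin{equation}\label{morrey}
\|\nabla u\|_{L^2(R)}\lesssim\kappa^{-\frac{n-1}2-\alpha}\|\nabla u\|_{L^2(\kappa R)}\qquad\text{for solutions in }\kappa R,\ \kappa\ge1 .
\end{equation}
It is stable: given $\alpha<\alpha_0$, the operators $L$ and $L^*$ satisfy \eqref{dgn} with exponent $\alpha$ and uniform constants when $\|E\|_\infty$ is small enough \cite{A}. By \eqref{prod}, this gives the first assertion of Theorem \ref{t1}.

By \cite{HK}, $L$ then has a fundamental solution with $|\Gamma(X,Y)|\lesssim|X-Y|^{1-n}$. The fundamental solution of $L^*$ is $\overline{\Gamma(Y,X)}$, and $\Gamma$ is the kernel of $L^{-1}$. In particular $\SL^Lf=L^{-1}(f\delta)$ for $f\in L^2$ with compact support.

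\subsection{Traces on the boundary}\label{s2.4}
The facts in this subsection are essentially known \cite{KP,HMiMo,HMM}. We derive them from one lemma.

\begin{lemma}\label{flux}
Let $n/(n+1)<p<\infty$, and let $V$ be a divergence free field in $\reu$ with $\N V\in L^p$. Then $V$ is integrable on bounded sets, and
$\langle\tr V,\varphi(\cdot,0)\rangle=\iint_{\reu}V\cdot\overline{\nabla\varphi}$
defines a distribution on $\rn$. It is the limit of $-V_\perp(\cdot,t)$ as $t\to0$, and $\|\tr V\|_{H^p}\lesssim\|\N V\|_p$.
\end{lemma}

\begin{proof}
Let $s=n/(n+1)$, $G=1_{R^+}V$ and $a=\N G$. Then $a$ is supported in $C\Delta$. Since $G_W(x,t)\le\inf_{\Delta(x,t)}a\lesssim t^{-n-1}\|a\|_s$,
\[
\iint|G|\lesssim\int_{\rn}\int_0^\infty\min\big(a(x),t^{-n-1}\|a\|_s\big)\,dt\,dx\lesssim\|a\|_s^{1-s}\int_{\rn}a^s=\|a\|_s .
\]
Thus $[V]_{1,R^+}\lesssim[\N V]_{s,C\Delta}$. If $\varphi(\cdot,0)=0$, cutting $\varphi$ off near $t=0$ shows that the integral defining $\tr V$ vanishes, so $\tr V$ is well defined. The same integral over heights above $t$ defines $-V_\perp(\cdot,t)$, and this gives the limit. Finally, extend a smooth bump $\psi_r(x-\cdot)$ to a bump in the cylinder over $\Delta(x,r)$. We get $\sup_r|\psi_r*\tr V|\lesssim M_s(\N V)$, which lies in $L^p$.
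\end{proof}

Suppose that $\N(\nabla w)\in L^p$ in $\reu$. Then $w$ is in $W^{1,1}$ up to the boundary and has a trace $w|_+$. Poincar\'e's inequality on a chain of Whitney regions gives, for a.e.\ $x$ (cf.\ \cite{KP}),
\begin{equation}\label{nt}
\big(w-w|_+(x)\big)_W(y,t)\lesssim t\,\N(\nabla w)(x),\qquad(y,t)\in\gamma(x),\ t>0 .
\end{equation}
If $Lw=0$, Moser's estimate turns this into non-tangential convergence. We apply Lemma \ref{flux} to $V=\partial_tw\,e_j-\partial_jw\,e_{n+1}$, whose trace is $\partial_j(w|_+)$. If $Lw=0$ we also apply it to $V=A\nabla w$, and set $\partial^+_\nu w=\tr(A\nabla w)$. This gives
\begin{equation}\label{tr1}
\|\nabla_\|(w|_+)\|_{H^p}\lesssim\|\N(\nabla w)\|_p,\qquad\|\partial_\nu^+w\|_{H^p}\lesssim\|\N(\nabla w)\|_p .
\end{equation}
In $\rel$ we keep the normal $-e_{n+1}$, so that $\langle\partial_\nu^-w,\varphi(\cdot,0)\rangle=-\iint_{\rel}A\nabla w\cdot\overline{\nabla\varphi}$.

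For $1<p\le q_0$ the full gradient has a trace. If $Lw=0$ in $2R^+$ and the right side below is finite, then
\begin{equation}\label{tr2}
\nabla w|_+:=\operatorname*{w-lim}_{\sigma\downarrow0}\fint_{\sigma/2}^{2\sigma}\nabla w\,dt\quad\text{exists in }L^p(\Delta),\qquad
\|\nabla w|_+\|_{L^p(\Delta)}\lesssim\|\N(1_{2R^+}\nabla w)\|_p .
\end{equation}
Indeed, Meyers' estimate on Whitney regions bounds the averages in $L^p(\Delta)$. The averages of $\nabla_\|w$ and $(A\nabla w)_\perp$ converge as distributions by the proof of Lemma \ref{flux}, which is local. Those of $E\nabla w$ tend to zero in $L^1(\Delta)$, by \eqref{prod} and dominated convergence. Since $\xi\mapsto(\xi_\|,(A^0(x)\xi)_\perp)$ is boundedly invertible, the limit exists, and $\partial^+_\nu w=-(A^0\nabla w|_+)_\perp$. If $w$ is a solution across the boundary, the traces from the two sides agree, and we write $\nabla w|_0$.

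\section{The first main estimate: an $L^2$ bound at the boundary}\label{s3}

On $L^2(\rn,\mathbb C\times\mathbb C^n)$ consider the self-adjoint operator $\bD(\varphi_1,\varphi_2)=(\dv_\|\varphi_2,-\nabla_\|\varphi_1)$. Let $\bB(x)$ be a bounded matrix with $\operatorname{Re}\langle\bB\zeta,\zeta\rangle\ge c|\zeta|^2$. The theorem of Axelsson, Keith and McIntosh \cite{AKM} says that $\bB^*\bD$ is bisectorial and satisfies quadratic estimates; a short proof is in \cite[Theorem 1.1]{AAM}. We use it in its semigroup form.

\begin{theorem}[\cite{AKM}]\label{akm}
Every $\varphi\in L^2$ splits as $\varphi^0+\varphi^++\varphi^-$, where $\bD\varphi^0=0$ and $\varphi^\pm$ lie in the spectral subspaces of $\bB^*\bD$ for the right and left half-planes. Put $H(t)=e^{t\bB^*\bD}\varphi^+$ for $t<0$ and $H(t)=-e^{t\bB^*\bD}\varphi^-$ for $t>0$. Then $H$ is smooth for $t\ne0$ with values in the domain of $\bD$, and
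\[
H'=\bB^*\bD H,\qquad H(0^-)-H(0^+)=\varphi-\varphi^0,\qquad
\sup_t\|H(t)\|_2^2+\int_{\mathbb R}\|\bD H(t)\|_2^2\,|t|\,dt\lesssim\|\varphi\|_2^2 .
\]
\end{theorem}

If $L_0w=0$, difference quotients show that $\partial_tw$ is a solution too. Suppose that $\nabla w\in L^2$ and that $w$ is a solution in a slab around $t=0$. By Caccioppoli's inequality, $t\mapsto\nabla w(\cdot,t)$ is then continuous in $L^2(\rn)$ near $0$.

\begin{lemma}\label{trace}
Let $f\in L^2(\rn)$ and $\Phi\in L^2(\ree)$ have compact support, with $\Phi=0$ near $t=0$, and let $\tau\ne0$. Then $w=L_0^{-1}(f\delta_\tau+\dv\Phi)$ satisfies
\[
\|\nabla w(\cdot,0)\|_2^2\lesssim\|f\|_2^2+\iint|\Phi|^2\frac{dx\,dt}{|t|}.
\]
\end{lemma}

\begin{proof}
Define $\bB$ by $\bB((A^0\xi)_\perp,\xi_\|)=(\xi_\perp,(A^0\xi)_\|)$. It is bounded, and it is accretive because $\operatorname{Re}\langle\bB\zeta,\zeta\rangle=\operatorname{Re}\langle A^0\xi,\xi\rangle$ for $\zeta=((A^0\xi)_\perp,\xi_\|)$. Let $V=A^0\nabla w+\Phi$ and $F=(V_\perp,\nabla_\|w)$. Then $(\partial_tw,V_\|)=\bB F+\Psi$ with $|\Psi|\lesssim|\Phi|$. The identities $\dv V=-f\delta_\tau$ and $\partial_t\nabla_\|w=\nabla_\|\partial_tw$ read
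\[
\partial_tF+\bD(\bB F+\Psi)=-(f,0)\,\delta_\tau .
\]
Take $\varphi$ and $H$ as in Theorem \ref{akm}. Since $C_0^\infty$ is a core for $\bD$, we may test against $H$. For $t\ne0$ we obtain, in the sense of distributions,
\[
\tfrac d{dt}\langle F,H\rangle=-\langle\Psi,\bD H\rangle-\langle(f,0),H(\tau)\rangle\,\delta_\tau .
\]
The function $\langle F,H\rangle$ is in $L^2(\mathbb R)$ and is locally constant for large $|t|$, so it vanishes there. Also $F(0)\perp\varphi^0$, because $\varphi^0=(0,\varphi^0_2)$ with $\dv_\|\varphi_2^0=0$, while the second component of $F(0)$ is a gradient. Integrating over both half-lines gives
\[
\langle F(0),\varphi\rangle=-\int_{\mathbb R}\langle\Psi,\bD H\rangle\,dt-\langle(f,0),H(\tau)\rangle .
\]
Now use the Cauchy--Schwarz inequality, Theorem \ref{akm}, and $|F(0)|\approx|\nabla w(\cdot,0)|$.
\end{proof}

\section{The second main estimate: non-tangential bounds for $L_0$}\label{s4}

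We call $(f,\Phi)$ \emph{admissible} if $f\in L^2(\rn)$ has compact support and $\Phi\in L^2(\ree)$.

\begin{proposition}\label{p0}
For $q>2$ close to $2$, in terms of the standard constants, and admissible $(f,\Phi)$,
\[
\|\N(\nabla L_0^{-1}(f\delta+\dv\Phi))\|_q\lesssim\|f\|_q+\|\A\Phi\|_q .
\]
\end{proposition}

\begin{proof}
Truncate $\Phi$ to compact subsets of $\{t\ne0\}$, and replace $\delta$ by $\delta_\tau$ with $0\ne\tau\to0$. The resulting gradients converge in $L^2(\ree)$. By Fatou's lemma it therefore suffices to treat $w$ as in Lemma \ref{trace}, with constants independent of $\tau$. Put
\[
g(x)=\nabla w(x,0),\qquad h=M_2(|f|+\A\Phi),
\]
and regard $g$ also as a $t$-independent function on $\ree$. We claim that for every ball $\Delta$,
\begin{equation}\label{key}
[\nabla w-g]_{2,R}\lesssim m:=\inf_\Delta h .
\end{equation}

Write $w=\sum_{j\ge0}w_j$, a finite sum. Here $w_0$ is generated by the parts of $f\delta_\tau$ and $\Phi$ in $4R$, and $w_j$, $j\geq1$, by their parts in $2^{j+2}R\setminus2^{j+1}R$. By \eqref{energy} and \eqref{fub},
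\[
\|\nabla w_j\|_{L^2(\ree)}^2\lesssim|2^jR|\,m^2\qquad(j\ge0).
\]
In particular $[\nabla w_0]_{2,R}\lesssim m$. Lemma \ref{trace} and \eqref{fub} give $[\nabla w_0(\cdot,0)]_{2,\Delta}\lesssim m$. For $j\ge1$, the function $v=\partial_tw_j$ is a solution in $2^{j+1}R$. Integration in $t$, Caccioppoli's inequality and \eqref{dgn} give
\[
[\nabla w_j-\nabla w_j(\cdot,0)]_{2,R}\lesssim r\,[\nabla v]_{2,R}\lesssim\osc_{2R}v\lesssim2^{-j\alpha_0}[v]_{2,2^{j+1}R}\lesssim2^{-j\alpha_0}m .
\]
Summing over $j$ proves \eqref{key}.

We use \eqref{key} twice. First, $L_0w=\dv\Theta$ with $\Theta=\Phi+f1_{\{t>\tau\}}e_{n+1}$, and $[\Theta]_{2,2R}\lesssim m$. With $s=2(n+1)/(n+3)<2$, the Caccioppoli and Sobolev--Poincar\'e inequalities give $[\nabla w]_{2,R}\lesssim[\nabla w]_{s,2R}+m$. By \eqref{key} on $R$ and on $2R$, this becomes
\[
[g]_{2,\Delta}\lesssim[g]_{s,2\Delta}+\inf_\Delta h .
\]
Since $g\in L^2$, \eqref{gehr} yields $\|g\|_q\lesssim\|h\|_q$. Second, \eqref{key} implies $\N(\nabla w)\lesssim M_2g+h$ pointwise. As $M_2$ is bounded on $L^q$, the proof is complete.
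\end{proof}

We now fix such a $q$, with $q\le q_0$ and $q\le2/(1-\alpha_0/2)$, and we set $2+\eps=q$. The last restriction on $q$ is used only in Section \ref{s8}.

\section{The third main estimate: non-tangential bounds for $L$}\label{s5}

Let $\T=\nabla L_0^{-1}\dv$. By \eqref{prod} and Proposition \ref{p0}, we can fix $\eps_0$ so that for all $G\in L^2(\ree)$,
\[
\|\T(EG)\|_2\le\tfrac12\|G\|_2,\qquad\|\N(\T(EG))\|_q\le\tfrac12\|\N G\|_q .
\]
If $G\in L^2$ solves $G=G_0+\T(EG)$, the first bound gives $G=\sum_{j\ge0}(\T E)^jG_0$ in $L^2$. The second bound then shows that
\begin{equation}\label{neumann}
G\in L^2,\quad G=G_0+\T(EG)\qquad\Longrightarrow\qquad\|\N G\|_q\le2\|\N G_0\|_q .
\end{equation}
No a priori bound on $\N G$ is needed.

\begin{lemma}\label{local}
If $Lw=0$ in $4R$, then $\|\N(1_R\nabla w)\|_q\lesssim|\Delta|^{1/q}[\nabla w]_{2,4R}$. Consequently $[\nabla w|_0]_{q,\Delta/2}\lesssim[\nabla w]_{2,4R}$.
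\end{lemma}

\begin{proof}
Normalize $r=1$ and $[\nabla w]_{2,4R}=1$. By Meyers' estimate we may assume, after subtracting a constant, that $\|w\|_{W^{1,q}(2R)}\lesssim1$. Take $\chi\in C_0^\infty(2R)$ with $\chi=1$ on $R$, and let $G=\chi\nabla w$. Since $\dv(\chi A\nabla w)=A\nabla w\cdot\nabla\chi$,
\[
L_0(\chi w)=\dv(EG+\Theta),\qquad\Theta=-wA^0\nabla\chi-Z .
\]
Here $Z$ is the gradient of a Newtonian potential, with $\dv Z=A\nabla w\cdot\nabla\chi$. By the Calder\'on--Zygmund inequality and the $t$-independence of $A^0$, both $\Theta$ and $\partial_t\Theta$ have norm $\lesssim1$ in $L^2\cap L^q$. Now
\[
G=G_0+\T(EG),\qquad G_0=\T\Theta-w\nabla\chi .
\]
The operator $\T$ is bounded on $L^q$ and commutes with $\partial_t$, so $\|G_0\|_q+\|\partial_tG_0\|_q\lesssim1$. Hence $b(x)=\sup_t|G_0(x,t)|$ satisfies $\|b\|_{L^q(\rn)}\lesssim1$. Since $\N G_0\le M_2b$, the first claim follows from \eqref{neumann}. The second follows from \eqref{tr2}.
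\end{proof}

\begin{proposition}\label{p1}
For $p_0<p\le q$ and admissible $(f,\Phi)$,
\[
\|\N(\nabla L^{-1}(f\delta+\dv\Phi))\|_p\lesssim\|f\|_{H^p}+\|\A\Phi\|_p .
\]
\end{proposition}

\begin{proof}
Let $\mu=f\delta+\dv\Phi$ and $w=L^{-1}\mu$. Then $\nabla w=\nabla L_0^{-1}\mu+\T(E\nabla w)$, so the case $p=q$ follows from \eqref{neumann} and Proposition \ref{p0}. By interpolation it remains to treat $p_0<p\le1$. By truncation, Fatou's lemma and density, we may assume that $f\in L^q$ and $\Phi\in T^q_2$. The case $p=q$ lets us pass to the limit in the atomic decompositions. So it suffices to show $\|\N(\nabla w)\|_p\lesssim1$ when $f$ and $\Phi$ are atoms, or zero, attached to a ball $\Delta$ of radius $1$.

Since $f$ has mean zero, $|\langle\mu,v\rangle|\lesssim\|\nabla v\|_{L^2(R)}$ for all $v\in\dot W^{1,2}$. Let $\Psi\in L^2$ vanish on $2^jR$, and let $v=(L^*)^{-1}\dv\Psi$. By \eqref{morrey} for $L^*$,
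\[
\Big|\iint\nabla w\cdot\overline\Psi\Big|=|\langle\mu,v\rangle|\lesssim2^{-j(\frac{n-1}2+\alpha)}\|\Psi\|_2,
\qquad\text{so}\qquad\|\nabla w\|_{L^2(\ree\setminus2^jR)}\lesssim2^{-j(\frac{n-1}2+\alpha)} .
\]
Let $\Omega_j=2^{j+1}R\setminus2^jR$, $j\ge2$. Cover the part of $\Omega_j$ where $|t|<2^{j-5}$ by boundedly many cylinders of radius $2^{j-5}$ centered on $\Delta_j$, and apply Lemma \ref{local} to each. The Whitney regions meeting the rest of $\Omega_j$ have measure $\approx2^{j(n+1)}$. Hence
\[
\|\N(1_{\Omega_j}\nabla w)\|_q\lesssim2^{jn/q}\,2^{-j(n+1)/2}\|\nabla w\|_{L^2(\ree\setminus2^{j-1}R)}\lesssim2^{jn/q}\,2^{-j(n+\alpha)} .
\]
This maximal function is supported in $C2^j\Delta$, so its $L^p$ norm is $\lesssim2^{j(n/p-n-\alpha)}$. The $p$-th powers are summable because $p>p_0$. Finally, $\|\N(1_{4R}\nabla w)\|_p\lesssim1$ by H\"older's inequality and the case $p=q$.
\end{proof}

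\section{The proof of Theorem \ref{t1}}\label{s6}

We abbreviate $\SL=\SL^L$, $\U=\SL^{L^*}\nabla$, $\D=\D^{L^*}$ and $\tK=\tK^L$. By symmetry it suffices to estimate $\U$ and $\D$ in $\reu$.

\step{Step I. Proof of \eqref{e1}.}
Testing $L\SL f=f\delta$ gives $\partial_\nu^+\SL f-\partial_\nu^-\SL f=f$. So the first formula in \eqref{jump} defines $\tK$. Now \eqref{e1} follows from Proposition \ref{p1} and \eqref{tr1}, and everything extends to $f\in H^p$ by density. By \eqref{tr2}, the operator $Pf:=\nabla\SL f|_+$ is bounded on $L^p$ for $1<p\le q$.

We \emph{define} $\K=\K^{L^*}$ as the adjoint of $\tK$. It is then bounded on $L^{p'}$ and on $\Lambda_\beta$ in the stated ranges. Steps V and VI show that it satisfies \eqref{jump}.

\step{Step II. The kernel of $\U$.}
By Lemma \ref{local}, the kernel $k(X,\cdot)=\overline{\nabla\Gamma(\cdot,X)|_0}$ is defined away from the pole. We cover $\Delta_j$ by boundedly many small balls. On each we apply Lemma \ref{local} and Caccioppoli's inequality to $\Gamma(\cdot,X)$ and to $\Gamma(\cdot,X)-\Gamma(\cdot,X')$. The size bound for $\Gamma$, and \eqref{dgn} for $L^*$, give
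\begin{equation}\label{ker}
[k(X,\cdot)]_{q,\Delta_j}\lesssim(2^jr)^{-n},\qquad[k(X,\cdot)-k(X',\cdot)]_{q,\Delta_j}\lesssim2^{-j\alpha}(2^jr)^{-n}
\end{equation}
for $X,X'\in2R$ and $j\ge2$. In the same way, $[k(X,\cdot)]_{q,4\Delta}\lesssim r^{-n}$ if $X\in\Delta\times\{r\}$.

Thus $\U f$ is defined for $f\in L^{p'}$, $1<p\le q$. It solves $L^*u=0$ off the support of $f\delta$, since by \eqref{tr2} it is a locally bounded limit of solutions. If $f=0$ on $4\Delta$, then
\begin{equation}\label{osc}
\osc_{2R}\,\U f\lesssim\sum_{j\ge2}2^{-j\alpha}[f]_{q',\Delta_j}.
\end{equation}
By Lemma \ref{local} the trace $w\mapsto\nabla w|_0$ is continuous on local solutions, so it commutes with integration in the pole. Hence
\begin{equation}\label{dual}
\int\U f\,d\overline\mu=\int_{\rn}f\cdot\overline{\nabla L^{-1}\mu|_0}
\end{equation}
whenever $\mu$ is a test function or $\mu=g\delta$, $g\in L^2$, with compact support disjoint from that of $f\delta$. In particular, if $f=0$ on $4\Delta$, then $\U f(\cdot,0)=P^*f$ on $\Delta$.

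\step{Step III. Proof of \eqref{e2}.}
Let $\Phi\in C_0^\infty(\reu)$. By \eqref{dual}, \eqref{tr2} applied in $\rel$, and Proposition \ref{p1},
\[
\Big|\iint t\nabla\U f\cdot\overline\Phi\,\frac{dx\,dt}t\Big|=\Big|\int_{\rn}f\cdot\overline{\nabla L^{-1}\dv\Phi|_0}\Big|\lesssim\|f\|_{p'}\|\A\Phi\|_p .
\]
Tent space duality gives \eqref{e2}.

\step{Step IV. Proof of \eqref{e3}.}
Let $X=(x,t)\in\gamma(x_0)$, $t>0$, and $\Delta=\Delta(x_0,t)$. Split $f=f_0+f_\infty$ with $f_0=f1_{4\Delta}$. By Step II, both $|\U f_0(X)|$ and $\osc_{2R}\U f_\infty$ are $\lesssim M_{q'}f(x_0)$. On $\Delta$ we have $\U f_\infty(\cdot,0)=P^*f-P^*f_0$, and $[P^*f_0]_{1,\Delta}\lesssim[f]_{q',4\Delta}$. Averaging over $\Delta$ gives Cotlar's inequality
\begin{equation}\label{cotlar}
N_*(\U f)\lesssim M_1(P^*f)+M_{q'}f .
\end{equation}
Hence $\|N_*(\U f)\|_{p'}\lesssim\|f\|_{p'}$ for $1<p<q$. This contains the bound for $\D$.

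\step{Step V. Boundary values of $\D$ in $L^{p'}$.}
Let $f=\varphi(\cdot,0)$ with $\varphi\in C_0^\infty(\ree)$. Put $\Theta=1_{\rel}A^*\nabla\varphi$ and
\[
U(X)=(L^*)^{-1}\dv\Theta(X)=-\iint\overline{\nabla_Y\Gamma(Y,X)}\cdot\Theta(Y)\,dY .
\]
By the definition of $\partial_\nu^-\Gamma(\cdot,X)$, we have $\D f=U$ in $\reu$. The function $U$ is continuous on $\ree$. Indeed, $\Theta$ is bounded with compact support, and Caccioppoli's inequality shows that $\|\nabla\Gamma(\cdot,X)\|_{L^1(B(X,\rho))}\lesssim\rho$ and that $X\mapsto\nabla\Gamma(\cdot,X)$ is continuous in $L^2_{loc}$ away from the pole. For $g\in C_0^\infty(\rn)$,
\[
\langle U(\cdot,0),g\rangle=-\iint_{\rel}\nabla\varphi\cdot\overline{A\nabla\SL g}=\langle f,\partial_\nu^-\SL g\rangle=\big\langle(-\tfrac12I+\K)f,g\big\rangle .
\]
By \eqref{e3} and density, $\D f\to(-\frac12I+\K)f$ non-tangentially a.e.\ and in $L^{p'}$, for every $f\in L^{p'}$.

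\step{Step VI. Proof of \eqref{e4} and \eqref{e5}; boundary values in $\Lambda_\beta$.}
Let $\mathcal V$ be $\D$ or $\SL^{L^*}\nabla_\|$, and let $\|f\|_{\Lambda_\beta}=1$. By \eqref{ker}, the differences $k(X,\cdot)-k(X',\cdot)$ define $u=\mathcal Vf$ in $\reu$ modulo constants.

Constant data give constant $u$. To see this, let $w=\Gamma(\cdot,X)-\Gamma(\cdot,X')$ with $X,X'\in\reu$, which is a solution in $\rel$. Let $\varphi\in C_0^\infty(\ree)$ equal $1$ near the origin. Testing $\partial_\nu^-w$ or $\nabla_\|w|_0$ against $\varphi(\cdot/\rho)$ as in Lemma \ref{flux} gives at most $C\rho^{-1}\iint_{|Y|\approx\rho}|\nabla w|=O(\rho^{-\alpha})$. So both have integral zero.

Fix $\Delta$ and write $f-\fint_\Delta f=f_0+f_\infty$, where $f_0$ is the part in $4\Delta$. Let $u_0=\mathcal Vf_0$ and $u_\infty=\mathcal Vf_\infty$. Since $[f-\fint_\Delta f]_{2,2^j\Delta}\lesssim j(2^jr)^\beta$ and $\beta<\alpha$, \eqref{osc} gives
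\[
\|f_0\|_2^2\lesssim r^{n+2\beta},\qquad\osc_{2R}u_\infty\lesssim r^\beta .
\]
Apply \eqref{e2} with $p=2$ to $u_0$, and Caccioppoli's inequality to $u_\infty$. We get $\iint_{R^+}|\nabla u|^2t\lesssim r^{n+2\beta}$, which completes \eqref{e4}. Using \eqref{cotlar} in place of \eqref{e2}, we get for some constant $c$
\begin{equation}\label{camp}
\Big[\sup_{0<t<r}|u(\cdot,t)-c|\Big]_{2,\Delta}\lesssim r^\beta .
\end{equation}

Let $X=(x,t)\in\reu$ and $\rho>0$. If $\rho\ge t/4$, apply \eqref{camp} to $\Delta(x,5\rho)$. It bounds by $C\rho^\beta$ the mean oscillations of $u$ on $B(X,\rho)\cap\reu$ and of $u(\cdot,t)$ on $\Delta(x,\rho)$. If $\rho<t/4$, then \eqref{dgn} and \eqref{camp} for $\Delta(x,2t)$ give $\osc_{B(X,\rho)}u\lesssim(\rho/t)^\alpha t^\beta\le\rho^\beta$. Campanato's criterion now yields \eqref{e5}, and also $\sup_{t>0}\|u(\cdot,t)\|_{\Lambda_\beta}\lesssim1$ for $0\le\beta<\alpha$.

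Finally let $u=\D f$ and $p=n/(n+\beta)$. Let $a$ be an $H^p$-atom supported in $\Delta$, and $b=(-\frac12I+\tK)a$. Step V applied to $u_0$, and the continuity of $u_\infty$ together with \eqref{dual}, give
\[
\lim_{t\to0}\langle u(\cdot,t),a\rangle=\int_{\rn}\Big(f-\fint_\Delta f\Big)\,\overline b .
\]
We have $b\in L^q\cap H^1$, so $\int b=0$, and $[b]_{q,\Delta_j}\lesssim2^{-j(n+\alpha)}|\Delta|^{-1/p}$ by \eqref{ker}. Thus $b$ is a multiple of an $H^p$-molecule, and the integral is the duality pairing $\langle f,b\rangle$ \cite{TW}. In view of the uniform bound, $u(\cdot,t)\to(-\frac12I+\K)f$ weak* in $\Lambda_\beta$. For $\beta>0$ the convergence is also pointwise, by \eqref{e5}. \qed

\section{Invertibility of layer potentials on the boundary}\label{s7}

\begin{proof}[Proof of Theorem \ref{t2}]
If $\beta$ is given, put $p=n/(n+\beta)$. Choose $\alpha\in[\alpha_0/2,\alpha_0)$ with $p>n/(n+\alpha)$. Take $\eps_0$ so small that Theorem \ref{t1} applies with this $\alpha$; it applies to $L_0$ as well. For $f\in C_0^\infty(\rn)$ with mean zero,
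\[
\SL^Lf-\SL^{L_0}f=L^{-1}\dv\big(E\nabla\SL^{L_0}f\big).
\]
By Proposition \ref{p1}, \eqref{prod}, and \eqref{e1} for $L_0$,
\[
\|\N(\nabla\SL^Lf-\nabla\SL^{L_0}f)\|_p\lesssim\eps_0\|f\|_{H^p}.
\]
Since $\|E\|_\infty\lesssim\eps_0$, the divergence free field $A\nabla\SL^Lf-A^0\nabla\SL^{L_0}f$ obeys the same bound. Lemma \ref{flux} and \eqref{tr1} therefore give
\[
\|\tK^L-\tK^{L_0}\|_{H^p\to H^p}+\|\SL^L|_{t=0}-\SL^{L_0}|_{t=0}\|_{H^p\to H^{1,p}}\lesssim\eps_0 .
\]
By duality, $\K^{L^*}-\K^{L_0^*}$ has norm $\lesssim\eps_0$ on $L^{p'}$ or $\Lambda_\beta$. A Neumann series gives invertibility; it converges for $p<1$ too. The functions \eqref{rep} satisfy the required bounds by Theorem \ref{t1}. They attain their data in the required sense by Section \ref{s2.4} and Steps V and VI.
\end{proof}

\section{Uniqueness}\label{s8}

We say that $L^*$ satisfies the boundary H\"older condition with exponent $\alpha_1$ if each solution in $2R^+$ vanishing on $2\Delta$ obeys $|u(x,t)|\lesssim(t/r)^{\alpha_1}[u]_{2,2R^+}$ in $R^+$. For $(N)_p$ and $(R)_p$, uniqueness is understood modulo constants.

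\begin{proposition}\label{uniq}
Let $L$ be as in Theorem \ref{t1} and $p_0<p<2+\eps$.
\begin{itemize}
\item[(i)] If $p>1$ and $(R)_p$ is solvable, then solutions of $(D)_{p'}$ are unique.
\item[(ii)] If $p>1$, and either $(D)_{p'}$ is solvable or $\SL^L|_{t=0}:L^p\to H^{1,p}$ is invertible, then solutions of $(R)_p$ are unique.
\item[(iii)] If $p\le1$ and $L^*$ satisfies the boundary H\"older condition with an exponent $\alpha_1>n(1/p-1)$, then solutions of $(R)_p$ are unique.
\item[(iv)] If solutions of $(R)_p$ are unique, and $\SL^L|_{t=0}$ and $\frac12I+\tK^L$ are invertible on $H^p$, then solutions of $(N)_p$ are unique.
\end{itemize}
\end{proposition}

For the problems solved in Theorem \ref{t2}, this covers all the conditions in \cite[Section 8]{HMM}. There the boundary H\"older condition is also offered for $(R)_p$ with $p>1$; by (ii) it is not needed when $(R)_p$ is solved by layer potentials. In place of Green functions we use one integration by parts.

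\begin{lemma}\label{green}
Let $Lw=\dv\Phi$ and $L^*u=\dv\Psi$ in $\reu$, with $\Phi,\Psi\in C_0^\infty(\reu)$. Suppose that $\N(\nabla w)\in L^p$ and $w|_+=0$. Assume one of the following:
\begin{itemize}
\item[(a)] $p>1$, $N_*u\in L^{p'}$, and $u(\cdot,t)\to0$ in $L^{p'}_{loc}$ as $t\to0$;
\item[(b)] $p\le1$, $u$ is bounded, and $\sup_x|u(x,t)|=o(t^\beta)$ both as $t\to0$ and as $t\to\infty$, where $\beta=n(1/p-1)$.
\end{itemize}
Then $\iint\nabla u\cdot\overline\Phi=\iint\Psi\cdot\overline{\nabla w}$.
\end{lemma}

\begin{proof}
For $\sigma>0$ put
\[
G_\sigma(x)=\big(|\nabla w|+|w|/\sigma\big)_W(x,\sigma),\qquad u_\sigma(x)=\sup_{\Delta(x,4\sigma)\times(\sigma/4,4\sigma)}|u|,\qquad I_\sigma=\int_{\rn}G_\sigma u_\sigma .
\]
By \eqref{nt}, $G_\sigma(x)\lesssim\N(\nabla w)(z)$ for a.e.\ $z\in\Delta(x,\sigma)$. So $\|G_\sigma\|_p\lesssim1$ and $\|G_\sigma\|_\infty\lesssim\sigma^{-n/p}$.

We claim that $I_\sigma\to0$ as $\sigma\to0$ and as $\sigma\to\infty$. In case (b) this holds because $\|G_\sigma\|_1\lesssim\sigma^{-\beta}$. In case (a), $u_\sigma$ is dominated by a non-tangential maximal function in $L^{p'}$. It tends to $0$ in $L^{p'}_{loc}$ as $\sigma\to0$ by Moser's estimate, and it is $O(\sigma^{-n/p'})$. So $\|u_\sigma\|_{p'}\to0$ in both limits.

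Let $\eta=\eta_1(t)\eta_2(x/\rho)$. Here $\eta_1$ is a cutoff equal to $1$ on $[\sigma,1/\sigma]$ and supported in $[\sigma/2,3/(2\sigma)]$, and $\eta_2\in C_0^\infty$ equals $1$ near the origin. Test the equation for $u$ with $\eta w$ and the equation for $w$ with $\eta u$, and subtract. For small $\sigma$ and large $\rho$,
\[
\Big|\iint\nabla u\cdot\overline\Phi-\iint\Psi\cdot\overline{\nabla w}\Big|\lesssim\iint\big(|u||\nabla w|+|w||\nabla u|\big)|\nabla\eta| .
\]
By Caccioppoli's inequality for $u$, the right side is $\lesssim I_\sigma+I_{1/\sigma}+C_\sigma/\rho$. Let $\rho\to\infty$ and then $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniq}]
(i) Let $u$ solve $(D)_{p'}$ with zero datum, and let $\Phi\in C_0^\infty(\reu)$. By Proposition \ref{p1} and \eqref{tr1}, $L^{-1}\dv\Phi$ has its trace in $H^{1,p}$. Subtract the solution of $(R)_p$ with this datum to obtain $w$ as in Lemma \ref{green}. Then $\iint\nabla u\cdot\overline\Phi=0$. So $u$ is constant, and hence zero.

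(ii) Suppose first that $(D)_{p'}$ is solvable. Let $w$ solve $(R)_p$ with zero datum, and let $\Psi\in C_0^\infty(\reu)$. The function $u_0=(L^*)^{-1}\dv\Psi$ is continuous. Since $\dv\Psi$ has mean zero and $\Gamma$ is H\"older continuous, $|u_0(X)|\lesssim(1+|X|)^{1-n-\alpha}$. Thus $N_*u_0\in L^{p'}$, because $p<q\le n/(1-\alpha)$. Subtract from $u_0$ the solution of $(D)_{p'}$ with datum $u_0(\cdot,0)$. Lemma \ref{green} gives $\iint\Psi\cdot\overline{\nabla w}=0$, so $\nabla w=0$.

Suppose next that $\SL^L|_{t=0}$ is invertible. Then $J=\nabla_\|\SL^L|_{t=0}$ is bounded below on $L^p$, so $J^*$ maps onto $L^{p'}$. For $f\in C_0^\infty$, the function $(\SL^{L^*}\nabla_\|)f=-\SL^{L^*}(\dv_\|f)$ is continuous on $\ree$ and has trace $J^*f$. By \eqref{cotlar} and density, $(\SL^{L^*}\nabla_\|)f$ solves $(D)_{p'}$ with datum $J^*f$ for every $f\in L^{p'}$. So the first case applies.

(iii) Argue as in (ii), now taking for $u$ the Lax--Milgram solution of $L^*u=\dv\Psi$ in $\dot W^{1,2}_0(\reu)\subset L^{2(n+1)/(n-1)}$. The boundary H\"older condition on cylinders of a fixed small size gives $|u|\lesssim t^{\alpha_1}$ for small $t$. Moser's estimate, applied to the solution $u-u_0$, shows that $u$ is bounded and that $|u|\lesssim t^{-(n-1)/2}$ for large $t$. So Lemma \ref{green}(b) applies.

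(iv) Let $w$ solve $(N)_p$ with zero datum. By \eqref{tr1}, $w|_+\in H^{1,p}$. Uniqueness for $(R)_p$ gives $w=\SL^Lg$ modulo constants, with $g=(\SL^L|_{t=0})^{-1}(w|_+)$. Then $(\frac12I+\tK^L)g=\partial_\nu^+w=0$, and so $g=0$.
\end{proof}

\end{document}
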